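\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
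\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}

\title{The exact vanishing range of the\\ saturated de Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernando proved that the saturated de Rham--Witt complex of a Noetherian algebra over a perfect field vanishes above the transcendence degrees of its generic points. We determine the exact vanishing range for every $\F_p$-algebra $R$: the group $\W\Omega^n_R$ is zero if and only if $[\kappa:\kappa^p]<p^n$ for every residue field $\kappa$ of $R$. For quasi-excellent $R$ we prove the stronger statement that $\W\Omega^*_R$ embeds in the product of the de Rham--Witt complexes of its generic points. At finite level the kernel has bounded exponent, and wild quotients of tori show that it can be nonzero.
\end{abstract}

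\section{Introduction}

\begin{para}
Fix a prime $p$, and let $k$ denote a perfect field of characteristic $p$. A commutative $\F_p$-algebra $R$ has a classical de Rham--Witt complex $W\Omega^*_R=\varprojlim_r W_r\Omega^*_R$ (\cite{illusie}) and a saturated de Rham--Witt complex $\W\Omega^*_R=\varprojlim_r\W_r\Omega^*_R$ (\cite{BLM}). The two agree when $R$ is regular and Noetherian. In general the saturated complex is defined by a universal property, and it is not evident which of its terms are nonzero.
\end{para}

\begin{para}
Two upper bounds are known. Bhatt--Lurie--Mathew showed that $\W\Omega^n_R=0$ if $\Omega^1_R$ is locally generated by fewer than $n$ elements (\cite[Lemma 9.3.7(3)]{BLM}). For a variety, this is a bound by the embedding dimension. Fernando replaced it by the dimension (\cite[Theorem 4.2 and Corollary 4.3]{fernando}):
\end{para}

\begin{theorem}\label{thm:fernando}
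(Fernando) Let $R$ be a Noetherian $k$-algebra. Then $\W\Omega^n_R=0$ whenever $n>\trdeg(\kappa(\eta)/k)$ for all generic points $\eta$ of $\Spec R$. In particular, if $R$ is of finite type, then $\W\Omega^n_R=0$ for $n>\dim R$.
\end{theorem}

\begin{para}
Our main result is a necessary and sufficient condition, with no hypothesis on $R$. The \emph{$p$-rank} of a field $K$ of characteristic $p$ is
$$\prk K=\log_p[K:K^p]=\dim_K\Omega^1_K\in\{0,1,\dots,\infty\}.$$
For a nonempty $\F_p$-scheme $X$ we set $\prk X=\sup_{x\in X}\prk\kappa(x)$, and we write $\prk R$ for $\prk\Spec R$.
\end{para}

\begin{introtheorem}\label{intro:main}
(See Theorem \ref{thm:main}.) Let $R$ be any nonzero $\F_p$-algebra, and let $n\geq0$ and $r\geq1$. Then
$$\W\Omega^n_R=0\iff\W_r\Omega^n_R=0\iff n>\prk R.$$
\end{introtheorem}

\begin{remark}
This contains both earlier bounds, since $\Omega^1_R\otimes\kappa(x)$ surjects onto $\Omega^1_{\kappa(x)}$ and $\prk K\leq\trdeg(K/k)$. As transcendence degree cannot increase under specialization, it also removes the Noetherian hypothesis from Theorem \ref{thm:fernando}. The bound improves even for very familiar Noetherian rings. If $R=k[[t_1,\dots,t_N]]/I$ has positive dimension, then the bound of Theorem \ref{thm:fernando} is infinite, whereas $\prk R=\dim R$ (Proposition \ref{prop:prk}).
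\end{remark}

\begin{introcorollary}
(See Corollary \ref{cor:coh}.) Let $X$ be a nonempty $\F_p$-scheme with $m=\prk X<\infty$. If $X$ is affine, then $m$ is the largest degree in which $\mathbb H^*(X,\W\Omega^*_X)$ is nonzero. If the space underlying $X$ is Noetherian, then $\mathbb H^i(X,\W\Omega^*_X)=0$ for $i>\dim X+m$.
\end{introcorollary}

Theorem \ref{intro:main} comes from a Nullstellensatz for decomposable forms:

\begin{introtheorem}\label{intro:null}
(See Theorem \ref{thm:null}.) Let $g,x_1,\dots,x_n$ be elements of an $\F_p$-algebra $R$. Then $g\,dx_1\wedge\dots\wedge dx_n$ vanishes in $\W_1\Omega^n_R$ if and only if it vanishes in $\Omega^n_{\kappa(\p)}$ for every prime $\p$ of $R$.
\end{introtheorem}

\begin{para}
It is natural to ask whether residue fields detect arbitrary forms. At finite level they do not: there are normal affine varieties on which $\W_r\Omega^n$ has, for every $r$, a nonzero section vanishing in all residue fields (Proposition \ref{prop:example}). Our last main result says that for quasi-excellent rings this failure is bounded, and that it disappears in the limit. Quasi-excellent rings are Noetherian by convention. They include all complete Noetherian local rings and all algebras essentially of finite type over a field.
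\end{para}

\begin{introtheorem}\label{intro:generic}
(See Theorem \ref{thm:bounded} and Corollary \ref{cor:injective}.) Let $R$ be a quasi-excellent $\F_p$-algebra, and let $\eta$ run over the generic points of $\Spec R$. For every $n$, the map
$$\W\Omega^n_R\longrightarrow\prod_\eta W\Omega^n_{\kappa(\eta)}$$
is injective. If $\dim R<\infty$, then there is an integer $c=c(R,n)$ such that, for all $r$, the kernels of the maps from $W_r\Omega^n_R$ and from $\W_r\Omega^n_R$ to $\prod_\eta W_r\Omega^n_{\kappa(\eta)}$ are killed by $p^c$.
\end{introtheorem}

\begin{remark}
For these rings, dimensional vanishing is the special case of Theorem \ref{intro:generic} in which the target is zero. The theorem also shows that, when $\dim R<\infty$, the classical group $W\Omega^n_R$ is killed by a power of $p$ for $n>\prk R$. As noted in \cite{fernando}, that group is often nonzero.
\end{remark}

\begin{example}\label{ex:nonnoetherian}
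For non-Noetherian rings, generic points do not suffice in either Theorem \ref{intro:main} or Theorem \ref{intro:generic}. Let $L$ be the perfect closure of $\F_p(u)$, and let $R\subset L[t^{1/p^\infty}]$ consist of the elements with constant term in $\F_p(u)$. This is a domain with perfect fraction field. It has $\F_p(u)$ as a residue field, so $\W\Omega^1_R\neq0$.
\end{example}

\begin{para}
The proofs of Theorems \ref{intro:main} and \ref{intro:null} are elementary. They build on Fernando's observation that the annihilator of $dx_1\wedge\dots\wedge dx_n$ in $k[x_1,\dots,x_n]$ is radical and stable under partial derivatives (\cite[Proposition 3.8]{fernando}). We allow coefficients in $R^p$ and work at a minimal prime of the annihilator. A $p$-dependence in one residue field can then take the place of an algebraic relation holding on all of $\Spec R$.

Theorem \ref{intro:generic} needs different tools. Torsion-freeness after $h$-sheafification is known for K\"ahler forms in characteristic zero (Huber--J\"order \cite{HJ}) and for rational Witt forms on varieties (Ertl--Miller \cite{EM}). We must control what sheafification kills, uniformly in $r$. We do this by showing that a variant of topological restriction homology is truncating in the sense of Land--Tamme \cite{LT}, a strategy used by Mathew \cite{mathew} in the $K(1)$-local setting. We then separate the degrees by Frobenius weights, as in the degeneration of the slope spectral sequence.
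\end{para}

\section{Preliminaries on de Rham--Witt complexes}

\begin{para}
A saturated Dieudonn\'e complex $M^*$ is $p$-torsionfree, and its Frobenius $F$ is injective with image $\{y:dy\in pM^*\}$. We have $FV=VF=p$, $FdV=d$, $dF=pFd$ and $Vd=pdV$. Put $\Fil^r=V^rM^*+dV^rM^*$, so that $\W_rM^*=M^*/\Fil^r$. The first part of the next lemma is the analogue of \cite[I.3.4]{illusie}, and the second is \cite[Lemma 2.1]{fernando}.
\end{para}

\begin{lemma}\label{lem:fil}
Let $M^*$ be saturated, $y\in M^n$ and $r\geq1$.
\begin{enumerate}
\item We have $py\in\Fil^{r+1}$ if and only if $y\in\Fil^r$.
\item If $Fy\in\Fil^r$, then $y\in\Fil^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity $p(V^ra+dV^rb)=V^{r+1}Fa+dV^{r+1}Fb$ gives one direction of (1). Conversely, suppose $py=V^{r+1}a'+dV^{r+1}b'$. Applying $F^{r+1}d$ and $F^{r+1}$ shows that $da'$ and $db'$ are divisible by $p$. So $a'=Fa$ and $b'=Fb$ for some $a$ and $b$, and the same identity gives $y=V^ra+dV^rb$. For (2), note that $py=VFy\in V\Fil^r\subset\Fil^{r+1}$, and apply (1).
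\end{proof}

\begin{para}\label{para:BLM}
We will use the following facts from \cite{BLM}, where $R$ is any $\F_p$-algebra.
\begin{enumerate}
\item[(a)] $\W\Omega^*_R$ is the completed saturation of $\Omega^*_{W(R_{\mathrm{red}})}$ (Proposition 4.1.4). Hence every class in $\W_r\Omega^n_R$ has a representative $y\in\W\Omega^n_R$ such that some $F^jy$ comes from $\Omega^n_{W(R)}$ (Remark 2.3.3). The map $\Omega^*_{W(R)}\to\W_1\Omega^*_R$ factors through a natural map $\nu\colon\Omega^*_R\to\W_1\Omega^*_R$.
\item[(b)] There are natural maps $\gamma\colon W_r\Omega^*_R\to\W_r\Omega^*_R$ of differential graded algebras under $W(R)$, compatible with restriction and with $V$. They are isomorphisms if $R$ is regular and Noetherian (Theorem 4.4.12). In particular, $\nu$ is an isomorphism for fields.
\item[(c)] The groups $\W_r\Omega^n_R$ define sheaves on $\F_p$-schemes $X$, with stalks $\W_r\Omega^n_{\mathcal O_{X,x}}$. These sheaves and their limit are acyclic on affines (\S5.2 and Corollary 4.3.5).
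\item[(d)] If $M^*$ is saturated, then $\W_rM^n\simeq H^n(M^*/p^r)$, and $M^*/p^r\to\W_rM^*$ is a quasi-isomorphism (\S2.7).
\end{enumerate}
\end{para}

\begin{lemma}\label{lem:suffices}
(\cite[Lemma 3.5]{fernando}) If $\nu\colon\Omega^n_R\to\W_1\Omega^n_R$ is zero, then $\W\Omega^n_R=0$.
\end{lemma}
\begin{proof}
Represent a class in $\W_1\Omega^n_R$ by $y$ as in \ref{para:BLM}(a). The hypothesis gives $F^jy\in\Fil^1$, so $y\in\Fil^1$ by Lemma \ref{lem:fil}. Thus $H^n(\W\Omega^*_R/p)\simeq\W_1\Omega^n_R=0$. By d\'evissage, $\W_r\Omega^n_R\simeq H^n(\W\Omega^*_R/p^r)=0$ for all $r$.
\end{proof}

\begin{para}
Elements $x_1,\dots,x_n$ of a field $K$ are \emph{$p$-independent} if the monomials $x^\alpha$ with $0\leq\alpha_i<p$ are linearly independent over $K^p$. This holds exactly when $dx_1\wedge\dots\wedge dx_n\neq0$ in $\Omega^n_K$ (\cite[Theorem 26.5]{matsumura}).
\end{para}

\section{The case of decomposable forms}

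\begin{para}
In this section $R$ is an arbitrary $\F_p$-algebra. Call an $R$-submodule $N\subset\Omega^n_R$ \emph{Cartier-closed} if, for all $g,y_1,\dots,y_n\in R$,
$$g^p(y_1\cdots y_n)^{p-1}\,dy_1\wedge\dots\wedge dy_n\in N\quad\Longrightarrow\quad g\,dy_1\wedge\dots\wedge dy_n\in N.$$
\end{para}

\begin{lemma}\label{lem:closed}
The kernel of $\nu\colon\Omega^n_R\to\W_1\Omega^n_R$ is Cartier-closed.
\end{lemma}
\begin{proof}
In $\W\Omega^*_R$ we have $F[y]=[y]^p$ and $Fd[y]=[y]^{p-1}d[y]$. Therefore
$$F\big([g]\,d[y_1]\cdots d[y_n]\big)=[g]^p\big([y_1]\cdots[y_n]\big)^{p-1}d[y_1]\cdots d[y_n],$$
and Lemma \ref{lem:fil}(2) applies with $r=1$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $N\subset\Omega^n_R$ be Cartier-closed, and let $x_1,\dots,x_n\in R$. Put $\omega=dx_1\wedge\dots\wedge dx_n$ and $J=\{g\in R:g\omega\in N\}$. Then $J$ is a radical ideal, and $x_1,\dots,x_n$ are $p$-independent in $\kappa(\p)$ for every prime $\p$ minimal over $J$.
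\end{proposition}
\begin{proof}
If $g^p\in J$, then $g^p(x_1\cdots x_n)^{p-1}\omega\in N$, so $g\in J$. Hence $J$ is radical.

Next let $P\in R^p[T_1,\dots,T_n]$ be a polynomial with $P(x)\in J$. We claim that $(\partial_iP)(x)\in J$ for each $i$. Take $y_i=P(x)$, and $y_j=x_j$ for $j\neq i$. Since $d$ kills the coefficients of $P$, we have
$$dy_1\wedge\dots\wedge dy_n=(\partial_iP)(x)\,\omega.$$
The product of this form with $(y_1\cdots y_n)^{p-1}$ is a multiple of $P(x)\omega$, so it lies in $N$. As $N$ is Cartier-closed, the claim follows. The coefficients of $\partial_iP$ again lie in $R^p$, so by induction $(\partial^\beta P)(x)\in J$ for every multi-index $\beta$.

Now let $\p$ be minimal over $J$, and suppose the $x_i$ are $p$-dependent in $\kappa(\p)$. Clearing denominators, we find
$$P=\sum_{0\leq\alpha_1,\dots,\alpha_n<p}c_\alpha^pT^\alpha$$
with $P(x)\in\p$, where the $c_\alpha\in R$ do not all lie in $\p$. Since $J$ is radical, $JR_\p=\p R_\p$. Thus $sP(x)\in J$ for some $s\notin\p$, and after replacing each $c_\alpha$ by $sc_\alpha$ we may assume that $P(x)\in J$. Choose $\beta$ of largest total degree with $c_\beta\notin\p$. Then
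$$(\partial^\beta P)(x)\equiv\beta_1!\cdots\beta_n!\,c_\beta^p\not\equiv0\pmod\p,$$
because every $\beta_i<p$. This contradicts $(\partial^\beta P)(x)\in J\subset\p$.
\end{proof}

\begin{theorem}\label{thm:null}
Let $g,x_1,\dots,x_n\in R$ and $\omega=dx_1\wedge\dots\wedge dx_n$. Then $\nu(g\omega)=0$ if and only if $g\omega$ vanishes in $\Omega^n_{\kappa(\p)}$ for every prime $\p$ of $R$.
\end{theorem}
\begin{proof}
The condition is necessary because $\nu$ is natural and is an isomorphism for fields. Conversely, assume the condition, and apply Proposition \ref{prop:key} to $N=\ker\nu$. If $\p$ is minimal over $J$, then $\omega$ is nonzero in $\Omega^n_{\kappa(\p)}$, so $g\in\p$. The radical ideal $J$ is the intersection of these primes, so $g\in J$.
\end{proof}

\section{The general case}

\begin{theorem}\label{thm:main}
Let $R$ be a nonzero $\F_p$-algebra, $n\geq0$ and $r\geq1$. The following are equivalent:
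\begin{enumerate}
\item $\W\Omega^n_R=0$;
\item $\W_r\Omega^n_R=0$;
\item $n>\prk R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The maps $\W\Omega^n_R\to\W_r\Omega^n_R\to\W_1\Omega^n_R$ are surjective. So (1) implies (2), and (2) implies that $\nu$ is zero in degree $n$. In that case each map $\Omega^n_R\to\Omega^n_{\kappa(\p)}$ is zero. Its image spans the target, so (3) holds.

If (3) holds, then every $\Omega^n_{\kappa(\p)}$ is zero. By Theorem \ref{thm:null}, $\nu$ kills all forms $g\,dx_1\wedge\dots\wedge dx_n$, and these generate $\Omega^n_R$. Lemma \ref{lem:suffices} now gives (1).
\end{proof}

For Noetherian rings, the bound is easy to compute.

\begin{proposition}\label{prop:prk}
If $R\neq0$ is Noetherian, then $\prk R=\max_\eta\prk\kappa(\eta)$, where $\eta$ runs over the generic points. If $R$ is moreover complete and local with residue field $\kappa$, then $\prk R=\dim R+\prk\kappa$.
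\end{proposition}
\begin{proof}
A finite field extension $L/K$ preserves the $p$-rank, as one sees by computing $[L:K^p]$ in two ways. For the first claim, by induction along a saturated chain of primes, it is enough to show that $\prk\kappa\leq\prk K$ for a one-dimensional Noetherian local domain with residue field $\kappa$ and fraction field $K$. By Krull--Akizuki (\cite[Theorem 11.7]{matsumura}), this domain is dominated by a discrete valuation ring $\mathcal O\subset K$ whose residue field $\ell$ is finite over $\kappa$. A nontrivial $K^p$-linear relation among elements of $\mathcal O$ can be scaled to have coefficients in $\mathcal O^p$, one of them a unit. It then reduces to a nontrivial $\ell^p$-linear relation. Hence $[\ell:\ell^p]\leq[K:K^p]$.

For the second claim we may assume $\prk\kappa<\infty$. By Cohen's structure theorem, each $R/\p$ is finite over a subring $\kappa[[t_1,\dots,t_e]]$ with $e=\dim R/\p$. This subring is free of rank $p^{e+\prk\kappa}$ over its $p$-th powers, so $\prk\kappa(\p)=e+\prk\kappa$.
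\end{proof}

\begin{corollary}\label{cor:coh}
Let $X$ be a nonempty $\F_p$-scheme, and put $m=\prk X$.
\begin{enumerate}
\item The stalk of $\W_r\Omega^n_X$ at $x$ is nonzero if and only if $x$ lies in the closure of a point whose residue field has $p$-rank at least $n$.
\item If $X$ is affine and $m<\infty$, then $\mathbb H^i(X,\W\Omega^*_X)$ is zero for $i>m$ and nonzero for $i=m$.
\item If the space underlying $X$ is Noetherian, then $\mathbb H^i(X,\W\Omega^*_X)=0$ for $i>\dim X+m$.
\end{enumerate}
Statements (2) and (3) also hold for each $\W_r\Omega^*_X$.
\end{corollary}
\begin{proof}
Statement (1) is Theorem \ref{thm:main} for $\mathcal O_{X,x}$. In (2), write $X=\Spec R$. By \ref{para:BLM}(c), the hypercohomology is the cohomology of $M^*=\W\Omega^*_R$, which vanishes above degree $m$. Hence $H^m(M^*)$ surjects onto $H^m(M^*/p^r)$. By \ref{para:BLM}(d), the latter group is isomorphic both to $H^m(\W_rM^*)$ and to $\W_rM^m\neq0$. Statement (3) follows from the hypercohomology spectral sequence and Grothendieck's vanishing theorem.
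\end{proof}

\section{Vanishing at the generic points}

In this section we prove Theorem \ref{intro:generic}. To obtain bounds independent of $r$, we take the product over all $r$ before tensoring with $\Q$.

\begin{para}\label{para:Pi}
For an $\F_p$-algebra $A$, put
$$\Pi^n(A)=\Big(\prod_{r\geq1}W_r\Omega^n_A\Big)\otimes\Q.$$
Let $\varphi$ be the endomorphism induced by the absolute Frobenius of $A$. The restriction $\rho$ and the Frobenius $F$, which map $W_{r+1}\Omega^n_A$ to $W_r\Omega^n_A$, also act on $\Pi^n(A)$ by shifting the index. For $t\geq0$, set
$$\Theta_t=\rho\varphi-p^tF.$$
We have $\rho\varphi=p^nF$ in degree $n$, and $VF=p$ (\cite[I.2.18--2.19]{illusie}). The second identity shows that $F$ is injective on $\Pi^n(A)$. So $\Theta_t=(p^n-p^t)F$ is \emph{zero on $\Pi^n(A)$ if $t=n$, and injective if $t\neq n$.}
\end{para}

\begin{para}\label{para:inputs}
Let $\TR^r=\THH^{C_{p^{r-1}}}$. These are localizing invariants of small stable $\infty$-categories; as in \cite{LT}, this term does not require compatibility with filtered colimits. There are multiplicative maps $\rho,F\colon\TR^{r+1}\to\TR^r$, and the fiber of $\rho$ is $\THH_{hC_{p^r}}$. On bounded below cyclotomic spectra, $\TR^r$ is an exact functor which preserves connectivity (see \cite[\S II.4]{NS}). We need the following results.
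\begin{enumerate}
\item[(a)] (Hesselholt, \cite[Theorem B]{hesselholt}.) We have $\pi_*\TR^r(\F_p)=\Z/p^r[\sigma_r]$ with $\sigma_r$ in degree $2$. For $A$ smooth over $\F_p$, there are natural maps $W_r\Omega^*_A\to\pi_*\TR^r(A)$, compatible with $\rho$ and $F$, which induce isomorphisms $W_r\Omega^*_A[\sigma_r]\simeq\pi_*\TR^r(A)$. This extends to filtered colimits of smooth algebras, hence by Popescu's theorem to regular Noetherian $\F_p$-algebras.
\item[(b)] (Antieau--Mathew--Morrow--Nikolaus, \cite[Theorem C]{AMMN}.) A map $f$ is a \emph{quasi-isogeny} if, for each $q$, there is a map in the other direction whose two composites with $\tau_{\leq q}f$ are multiplication by a positive integer. Let $A\to A'$ be a map of connective associative ring spectra which is a quasi-isogeny of spectra, and which is surjective with nilpotent kernel on $\pi_0$. Then $\THH(A;\Z_p)\to\THH(A';\Z_p)$ is a quasi-isogeny of cyclotomic spectra. Here a cyclotomic spectrum is connective when its underlying spectrum is.
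\item[(c)] (Land--Tamme, \cite[Theorem A.2]{LT}.) Let $T$ be a localizing invariant which is \emph{truncating}: $T(A)\simeq T(\pi_0A)$ for all connective associative ring spectra $A$. Then $T$ satisfies cdh descent.
\item[(d)] (Gabber, \cite[VII, Th\'eor\`eme 1.1]{ILO}.) A quasi-excellent Noetherian scheme $Y$ has a finite $h$-covering family $\{Y_i\to Y\}$ in which each $Y_i$ is regular, integral and affine, and dominates an irreducible component of $Y$.
\item[(e)] (\cite[Theorems 2.3 and 2.6]{GK} and \cite[\S2.4]{EHIK}.) On schemes of finite type over a Noetherian ring, henselian valuation rings give a conservative family of points for the cdh topology. Valuation rings with algebraically closed fraction field lift along $h$-coverings. The cdh $\infty$-topos of a Noetherian scheme of dimension $\delta<\infty$ is hypercomplete, of homotopy dimension at most $\delta$.
\end{enumerate}
\end{para}

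\begin{para}\label{para:Q}
For a quasi-compact separated $\F_p$-scheme $Y$, define
$$Q_r(Y)=\TR^r(Y)\otimes_{\TR^r(\F_p)}\Z/p^r,\qquad Q(Y)=\Big(\prod_{r\geq1}Q_r(Y)\Big)\otimes\Q,$$
where $\Z/p^r=\tau_{\leq0}\TR^r(\F_p)$. Thus $Q_r(Y)$ is the cofiber of multiplication by $\sigma_r$ on $\TR^r(Y)$. The same formulas make sense for $\F_p$-linear stable $\infty$-categories. The maps $\rho$, $F$ and $\varphi$, and therefore $\Theta_t$, give natural endomorphisms of $Q(Y)$. If $A$ is a filtered colimit of smooth $\F_p$-algebras, then \ref{para:inputs}(a) gives
$$\pi_nQ_r(A)=W_r\Omega^n_A,\qquad\pi_nQ(A)=\Pi^n(A),$$
compatibly with these operators.
\end{para}

\begin{lemma}\label{lem:cdh}
The functor $Q$ satisfies cdh descent.
\end{lemma}
\begin{proof}
Let $T=(\prod_r\TR^r)\otimes\Q$, which is a localizing invariant. Since $Q$ is the cofiber of a natural map $\Sigma^2T\to T$, it is enough to treat $T$ on $\F_p$-schemes.

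Let $A$ be a connective associative $\F_p$-algebra spectrum. Its homotopy groups are killed by $p$, so \ref{para:inputs}(b) applies to $A\to\pi_0A$. Both $\THH$ spectra are $\F_p$-modules, hence already $p$-complete. For a connective cyclotomic spectrum $S$, we have $\pi_q\TR^r(S)=\pi_q\TR^r(\tau_{\leq q}S)$. It follows that the kernel and cokernel of $\pi_q\TR^r(A)\to\pi_q\TR^r(\pi_0A)$ are killed by a positive integer independent of $r$. Thus $T(A)\simeq T(\pi_0A)$.

Now consider the localizing invariant $T'(\mathcal C)=T(\mathcal C\otimes\Perf(\F_p))$. For any connective associative ring spectrum $A$, we get $T'(A)=T(A\otimes_{\mathbb S}\F_p)\simeq T((\pi_0A)/p)$. So $T'$ is truncating, and it satisfies cdh descent by \ref{para:inputs}(c). The same formula shows that the natural map $T'(Y)\to T(Y)$ is an equivalence for affine $\F_p$-schemes $Y$. By Zariski descent, it is an equivalence in general.
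\end{proof}

\begin{lemma}\label{lem:edge}
For every $\F_p$-algebra $A$, there is a natural injection $\epsilon\colon\Pi^n(A)\to\pi_nQ(A)$ commuting with all $\Theta_t$.
\end{lemma}
\begin{proof}
Let $P_\bullet\to A$ be the standard simplicial resolution by polynomial $\F_p$-algebras. Since $\THH$ commutes with geometric realizations, so does $\TR^r$ by induction on $r$, and so does $Q_r$. Thus for each $r$ we have a first-quadrant spectral sequence with $E^1_{s,t}=W_r\Omega^t_{P_s}$, converging to $\pi_{s+t}Q_r(A)$ (compare \cite[Construction 2.24]{DM}). Products and $-\otimes\Q$ are exact, so these combine to give
$$E^1_{s,t}=\Pi^t(P_s)\Longrightarrow\pi_{s+t}Q(A).$$
The operators $\rho\varphi$ and $F$ act on this spectral sequence.

The map $W_r\Omega^*_{P_0}\to W_r\Omega^*_A$ is surjective, and its kernel is the differential graded ideal generated by $W_r(I)$, where $I=\ker(P_0\to A)$ (\cite[Lemma 10.9]{BMS}). The difference of the two face maps from $W_r\Omega^*_{P_1}$ has image $d_1(\ker d_0)$, which is a differential graded ideal containing $W_r(I)$. Hence this image is the whole kernel, and $E^2_{0,n}=\Pi^n(A)$. Let $\epsilon$ be the edge map.

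We show by induction on $j\geq2$ that the differential $E^j_{j,n-j+1}\to E^j_{0,n}$ is zero. We may assume $j\leq n+1$. By induction the target is still $\Pi^n(A)$. By \ref{para:Pi}, the operator $\Theta_{n-j+1}$ is zero on the source and injective on the target. So the differential vanishes, and $\epsilon$ is injective.
\end{proof}

\begin{para}
Fix a quasi-excellent $\F_p$-algebra $R$. Let $\mathcal Q_t$ be the cdh sheafification of $\pi_tQ$ on separated $R$-schemes of finite type. The next lemma is the usual transfer argument.
\end{para}

\begin{lemma}\label{lem:transfer}
Let $B$ be a finite-type $R$-algebra, and let $\{\Spec B_i\to\Spec B\}$ be an $h$-covering. If $e\in\pi_tQ(B)$ vanishes in each $\pi_tQ(B_i)$, then it vanishes in $\mathcal Q_t(B)$. Moreover, $\Theta_t$ acts as zero on $\mathcal Q_t$.
\end{lemma}
\begin{proof}
By \ref{para:inputs}(e), it suffices to show that every map from $B$ to a henselian valuation ring $\mathcal O$ factors through a finite-type $B$-algebra $D$ on which $e$ vanishes. The integral closure $\overline{\mathcal O}$ of $\mathcal O$ in an algebraic closure of $\Frac\mathcal O$ is a valuation ring. So $B\to\overline{\mathcal O}$ factors through some $B_i$. The $\mathcal O$-subalgebra $\mathcal O'\subset\overline{\mathcal O}$ generated by the image of $B_i$ is finite and torsionfree, hence free of some rank $m\geq1$.

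By spreading out, there is a finite-type $B$-subalgebra $D\subset\mathcal O$ over which $\mathcal O'$ descends to a $D$-algebra $D'$, free of rank $m$, and such that the $B$-algebra map $B_i\to\mathcal O'$ factors through $D'$. Then $e$ vanishes on $D'$. Extension followed by restriction of scalars along $D\to D'$ is the functor $\mathrm{id}^{\oplus m}$ on $\Perf(D)$. So $me=0$ in the $\Q$-vector space $\pi_tQ(D)$, and $e$ vanishes on $D$.

For the last assertion, take the $B_i$ to be regular, using \ref{para:inputs}(d). Then $\Theta_t$ is zero on $\pi_tQ(B_i)=\Pi^t(B_i)$. Hence the first assertion applies to every element of $\Theta_t(\pi_tQ(B))$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $B$ is a regular Noetherian domain over $\F_p$, then $W_r\Omega^n_B\to W_r\Omega^n_{\Frac B}$ is injective.
\end{lemma}
\begin{proof}
The target is obtained by inverting $[f]$ for all $f\neq0$, so we must show that each such $[f]$ acts injectively. By Popescu's theorem, $B$ is a filtered colimit of smooth domains, so we may assume $B$ is smooth. Then $W_r\Omega^n_B$ has a finite filtration by $W_r(B)$-submodules whose graded pieces are locally free $B$-modules, with $f$ acting as $[f]^p$ (\cite[I.3.9]{illusie}). The claim follows.
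\end{proof}

\begin{theorem}\label{thm:bounded}
Let $R$ be a quasi-excellent $\F_p$-algebra of finite dimension $\delta$, and let $n\geq0$. There is an integer $c$ such that, for all $r$, the kernels of
$$W_r\Omega^n_R\to\prod_\eta W_r\Omega^n_{\kappa(\eta)}\qquad\text{and}\qquad\W_r\Omega^n_R\to\prod_\eta W_r\Omega^n_{\kappa(\eta)}$$
are killed by $p^c$.
\end{theorem}
\begin{proof}
We begin with the classical complex. For each $r$ the kernel is killed by $p^r$, so it has an element $y_r$ of largest order. It is enough to show that $y=(y_r)_r$ is zero in $\Pi^n(R)$.

Choose a covering $\{\Spec B_i\to\Spec R\}$ as in \ref{para:inputs}(d). Each map $R\to\Frac B_i$ factors through some $\kappa(\eta)$. So $y$ vanishes in $\Pi^n(B_i)$ by Lemma \ref{lem:regular}, and $\epsilon(y)$ vanishes in $\mathcal Q_n(R)$ by Lemma \ref{lem:transfer}.

By Lemma \ref{lem:cdh} and \ref{para:inputs}(e), there is a convergent descent spectral sequence
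$$H^s_{\mathrm{cdh}}(\Spec R,\mathcal Q_t)\Longrightarrow\pi_{t-s}Q(R),\qquad0\leq s\leq\delta.$$
It gives a filtration $\pi_nQ(R)=U^0\supset U^1\supset\dots\supset U^{\delta+1}=0$, stable under all $\Theta_t$. Here $U^1$ is the kernel of the map to $\mathcal Q_n(R)$, and $U^s/U^{s+1}$ is a subquotient of $H^s_{\mathrm{cdh}}(\Spec R,\mathcal Q_{n+s})$. Lemma \ref{lem:transfer} shows that $\Theta_{n+s}U^s\subset U^{s+1}$. As $\epsilon(y)\in U^1$, we obtain
$$\epsilon(\Theta_{n+\delta}\cdots\Theta_{n+1}y)=0.$$
Now $\epsilon$ is injective by Lemma \ref{lem:edge}, and each of these operators is injective on $\Pi^n(R)$ by \ref{para:Pi}. So $y=0$, and a constant $c$ exists for the classical complex.

The same $c$ works for the saturated complex. Represent an element of the second kernel by $z\in\W\Omega^n_R$ as in \ref{para:BLM}(a). Then $F^jz=\gamma(w)$ for some $j$ and some $w\in W\Omega^n_R$, so $p^jz=\gamma(V^jw)$. At each generic point we have $z\in\Fil^r$, and hence $p^jz\in\Fil^{r+j}$. Since $\gamma$ is an isomorphism for fields, $V^jw$ vanishes in every $W_{r+j}\Omega^n_{\kappa(\eta)}$. Therefore $p^cV^jw$ vanishes in $W_{r+j}\Omega^n_R$, which gives $p^{c+j}z\in\Fil^{r+j}$. Applying Lemma \ref{lem:fil}(1) $j$ times, we conclude that $p^cz\in\Fil^r$.
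\end{proof}

\begin{corollary}\label{cor:injective}
For every quasi-excellent $\F_p$-algebra $R$, the map $\W\Omega^n_R\to\prod_\eta W\Omega^n_{\kappa(\eta)}$ is injective.
\end{corollary}
\begin{proof}
Vanishing in each $\W_r\Omega^n_R$ can be checked on stalks. So we may assume that $R$ is local, hence of finite dimension. If $z$ lies in the kernel, then $p^cz$ vanishes in $\W_r\Omega^n_R$ for all $r$ by Theorem \ref{thm:bounded}. Thus $p^cz=0$, and $z=0$ because $\W\Omega^n_R$ is $p$-torsionfree.
\end{proof}

\section{The top degree}

\begin{para}\label{para:top}
Let $R$ be a domain of finite type over $k$, with dimension $n$ and fraction field $K$. The last nonzero term of $\W\Omega^*_R$ is $\W\Omega^n_R$, and saturatedness implies that $F$ is bijective on it. We now compute the image of $\W_1\Omega^n_R\to\Omega^n_K$, and show that its kernel can be nonzero. Let $C\colon\Omega^n_K\to\Omega^n_K$ be the Cartier operator. It sends $g^p(y_1\cdots y_n)^{p-1}dy_1\wedge\dots\wedge dy_n$ to $g\,dy_1\wedge\dots\wedge dy_n$. If $\overline z\in\Omega^n_K$ denotes the image of $z\in\W\Omega^n_R$, then $C(\overline{Fz})=\overline z$ (\cite[I.3.3]{illusie}).
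\end{para}

\begin{proposition}
The image of $\W_1\Omega^n_R\to\Omega^n_K$ is the smallest nonzero $R$-submodule of $\Omega^n_K$ which is stable under $C$.
\end{proposition}
\begin{proof}
The image is nonzero, and it is stable under $C$ because $F$ is surjective. Let $L$ be any nonzero $C$-stable submodule. Its preimage $N\subset\Omega^n_R$ is Cartier-closed. For any $x_1,\dots,x_n\in R$, the ideal $J$ of Proposition \ref{prop:key} is nonzero, since $\dim_K\Omega^n_K=1$. The residue fields at nonzero primes have $p$-rank less than $n$, so that proposition forces $J=R$. Thus $N=\Omega^n_R$. For $z$ as in \ref{para:BLM}(a), it follows that $\overline{F^jz}\in L$, and hence $\overline z=C^j(\overline{F^jz})\in L$.
\end{proof}

\begin{remark}
For normal $R$, this submodule is by definition the parameter test submodule of the canonical module $\omega_R$ (see \cite[\S8]{ST}). So a normal Cohen--Macaulay $R$ is $F$-rational if and only if $\W_1\Omega^n_R\to\omega_R$ is surjective.
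\end{remark}

The next proposition shows that Theorem \ref{thm:null} does not extend to arbitrary elements of $\W_1\Omega^n_R$. Applied to alternating groups, it also shows that the least constant in Theorem \ref{thm:bounded} can be arbitrarily large.

\begin{proposition}\label{prop:example}
Let $G\subset\mathrm{SL}_n(\Z)$ be a finite group of order divisible by $p^a$, where $a\geq1$, and let $R=\F_p[t_1^{\pm1},\dots,t_n^{\pm1}]^G$. For every $r\geq1$, the kernel of
$$\W_r\Omega^n_R\longrightarrow\prod_{\p\in\Spec R}W_r\Omega^n_{\kappa(\p)}$$
contains an element of order $p^{\min(a,r)}$.
\end{proposition}
\begin{proof}
Let $B=\Z_{(p)}[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $A=B^G$. The orbit sums of monomials form a basis of $A$, so $A/p=R$. The map $t^\alpha\mapsto t^{p\alpha}$ lifts Frobenius on both $A$ and $B$. By \cite[Corollary 4.2.3]{BLM}, we have $\W\Omega^*_R=\W\Sat(\widehat\Omega^*_A)$, compatibly with the same description for $B/p$.

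Put $\theta=d\log t_1\wedge\dots\wedge d\log t_n$, and define $\lambda\colon\Omega^n_B\to\Z_{(p)}$ by $\lambda(\sum c_\alpha t^\alpha\theta)=c_0$. Then $\lambda d=0$ and $\lambda F=\lambda$. For elements $f_i=\sum_\alpha f_{i,\alpha}t^\alpha$ of $A$, we have
$$\lambda(f_0\,df_1\wedge\dots\wedge df_n)=\sum_{\alpha_0+\dots+\alpha_n=0}f_{0,\alpha_0}\cdots f_{n,\alpha_n}\det(\alpha_1,\dots,\alpha_n).$$
The summand is $G$-invariant, and $G$ acts freely on the tuples with nonzero determinant. So the sum is divisible by $p^a$. It is not always zero. Indeed, if $f_1,\dots,f_n$ are algebraically independent over $\Q$, then $df_1\wedge\dots\wedge df_n=h\theta$ with $0\neq h\in A$, and the choice $f_0=h(t^{-1})$ gives $\sum h_\alpha^2>0$.

Thus $\lambda(\Omega^n_A)=p^b\Z_{(p)}$ for some $b\geq a$. Regard $\Z_p[-n]$ as a strict Dieudonn\'e complex with $F=1$ and $V=p$. By the universal property of $\W\Sat$, the map $p^{-b}\lambda$ induces a map of Dieudonn\'e complexes
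$$\mu\colon\W\Omega^*_R\to\Z_p[-n].$$
Choose $\beta\in\Omega^n_A$ with $\lambda(\beta)=p^b$. For $j\geq0$, put $z_j=F^{-j}\beta\in\W\Omega^n_R$, which makes sense by \ref{para:top}. Since $\mu(z_j)=1$, the image of $z_j$ in $\W_r\Omega^n_R$ has order exactly $p^r$.

In $\Omega^n_B$, write $\beta=p^b\theta+\sum_{\alpha\neq0}c_\alpha t^\alpha\theta$. For each of the finitely many $\alpha$ which occur, write $\alpha=p^{e(\alpha)}\alpha'$ with $\alpha'\notin p\Z^n$. Then $c_\alpha t^{\alpha'}\theta=d\xi_\alpha$ for some $\xi_\alpha\in\Omega^{n-1}_B$, so $c_\alpha t^\alpha\theta=F^{e(\alpha)}d\xi_\alpha$. Take $j\geq a+e(\alpha)$ for all these $\alpha$. The image of $z_j$ in $\W\Omega^n_{B/p}$ is
$$p^b\theta+\sum_{\alpha\neq0}dV^{j-e(\alpha)}\xi_\alpha\in\Fil^a,$$
as one checks by applying the injective map $F^j$.

So $z_j$ vanishes in $W_a\Omega^n_{\Frac(B/p)}$. The field $\Frac(B/p)$ is finite and separable over $K=\Frac R$. By \'etale base change (\cite[I.1.14]{illusie}) and faithful flatness, $z_j$ vanishes in $W_a\Omega^n_K$. All other residue fields of $R$ have $p$-rank less than $n$, so they contribute nothing to the product. The required element is the image of $z_j$ if $r\leq a$, and that of $p^{r-a}z_j$ if $r\geq a$.
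\end{proof}

\section{Future directions}

\begin{para}
Theorem \ref{thm:main} settles the vanishing of the groups $\W\Omega^n_R$ for all rings. For individual elements our result is less complete, because Corollary \ref{cor:injective} needs quasi-excellence in order to apply Gabber's theorem. Example \ref{ex:nonnoetherian} shows that this hypothesis cannot simply be omitted. We do not know the answer to either part of the following question.
\end{para}

\begin{question}
Does Corollary \ref{cor:injective} hold for every Noetherian $\F_p$-algebra? Does it hold for every $\F_p$-algebra if the product is taken over all points of $\Spec R$?
\end{question}

\end{document}
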